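# A Lee–Yang theorem for the bilinear-biquadratic spin-1 chain in a quadratic Zeeman field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of the bilinear-biquadratic spin-1 chain with uniaxial anisotropy $D$ is known mainly from simulations, which lose resolution near the SU(3) point $\theta=-3\pi/4$. We prove a Lee–Yang theorem for this model, with a complex ball replacing the unit disk. For $-3\pi/4\le\theta\le-\pi/2$ and $D>D_*=2\sqrt2\sin(\theta+3\pi/4)$, every ring and every open chain has a unique ground state and a gap of at least $D-D_*$. In the same interval every $D<0$ produces a nonlocal parity order. The boundary of the large-$D$ phase therefore lies between $0$ and $D_*$, and the dimer phase cannot extend above $D_*$. We also establish parity order for all $\theta$ below an explicit negative $D$. Given that the chain is critical at $D=0$ for $\pi/4<\theta<\pi/2$, this shows that the two critical regimes found there are separated by a phase transition.

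## I. Introduction

Spin-1 atoms in the Mott regime of an optical lattice realize the bilinear-biquadratic Heisenberg chain, and the quadratic Zeeman effect adds a tunable uniaxial anisotropy. The scattering lengths of alkali atoms depend only weakly on spin. These systems therefore sit near a point with SU(3) symmetry, where several phases compete at very small energies [1].

De Chiara, Lewenstein and Sanpera [2] mapped the whole phase diagram with the density matrix renormalization group. They left open how the boundaries of the dimer phase behave near the SU(3) point. They also asked whether the two regimes of their "Critical A" phase, with central charges 1 and 2, are separated by a transition or by a crossover.

The present paper addresses both questions analytically. Our main result is a gap bound whose threshold vanishes at the SU(3) point. It holds however large the SU(3)-symmetric exchange is compared with $D$. Its source is a zero-free property of the imaginary-time evolution of three-level systems.

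Section II introduces the model and reviews earlier work. Section III states the results and then treats the large-$D$ phase (III A), the dimer boundary (III B), large negative $D$ (III C) and the critical phases (III D). Section IV summarizes what is proved and what remains open.

## II. The chain in a uniaxial field: earlier results

With the exchange as unit of energy, the Hamiltonian on a ring of $L\ge3$ sites is

$$H=\sum_j\left[\cos\theta\,\mathbf S_j\cdot\mathbf S_{j+1}+\sin\theta\,(\mathbf S_j\cdot\mathbf S_{j+1})^2\right]+D\sum_j(S^z_j)^2 .$$

We use the Cartesian basis $|x\rangle,|y\rangle,|z\rangle$ and write $n_j=|z\rangle\langle z|_j=1-(S_j^z)^2$. Let $T$ exchange two spins, and let $Q=\sum_{\alpha,\beta}|\alpha\alpha\rangle\langle\beta\beta|$. Then $\mathbf S\cdot\mathbf S=T-Q$ and $(\mathbf S\cdot\mathbf S)^2=1+Q$. Up to a constant,

$$H=-\sum_j\left(uT_{j,j+1}+vQ_{j,j+1}\right)+D\sum_j(1-n_j),\tag{1}$$

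where

$$u=-\cos\theta,\qquad v=\cos\theta-\sin\theta=\sqrt2\sin(\theta+3\pi/4).$$

We call $-3\pi/4\le\theta\le-\pi/2$ the *strip*. There $u,v\ge0$ and $u+v\le1$.

### A. The isotropic line

Field theory and simulations indicate that dimerization persists down to $\theta=-3\pi/4$, where it becomes exponentially weak [3,4]. It has been proved at $\theta=-\pi/2$ [5], and near that point for O($n$) chains with large $n$ [6]. For $\pi/4<\theta<\pi/2$, field theory and simulations give a critical phase with central charge 2 [7].

### B. Finite anisotropy

At $\theta=-\pi/2$, Refs. [1] and [2] disagree on the extent of the dimer phase. Weyrauch and Rakov [8] later placed its upper edge at $D\simeq0.025$ and extrapolated qualitatively to other angles.

Cluster expansions establish the large-$D$ phase when $D$ is much larger than the entire exchange [9]. They do not reach the SU(3) point, where the relevant scale is $D\sim v\ll u$.

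For qubits, the Suzuki–Fisher theorem [10] has recently been used to prove gaps proportional to a field [11,12], and the generators that preserve zero-freeness have been studied in Ref. [13]. These results concern two-level systems. To our knowledge, no Lee–Yang theorem was available for the three-level Hamiltonian (1).

## III. Exact bounds on the phase diagram

**Theorem 1.** *Allow bond-dependent couplings $u_j\ge0$ and $0\le v_j\le v$ in Eq. (1). If $D>2v$, the ground state is unique and*

$$E_1-E_0\ge D-2v .$$

Open chains are included by setting $u_L=v_L=0$. At $v=0$ the bound is attained by a zero-momentum magnon.

For negative $D$ we use a parity order parameter of the kind introduced for Mott insulators [14]. Let $\omega$ be any limit point, as $L\to\infty$, of the uniform mixture of the ground states of the ring. For an interval $I$ define

$$\Pi_I=\prod_{j\in I}(1-2n_j),\qquad \mathcal O=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\omega(\Pi_{[1,k]}).$$

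The limit exists by the mean ergodic theorem, applied to the shift followed by multiplication by $1-2n_1$. The parity of $\sum_jn_j$ is conserved. We write $\Delta_{\rm odd}$ for the lowest energy in the odd sector minus the ground-state energy.

**Theorem 2.** *In the strip, for every $D<0$,*

$$\Delta_{\rm odd}\ge|D|,\qquad \mathcal O\ge3^{-8-2200/D^2}.$$

Let $D_+(\theta)$ be the edge of the large-$D$ phase. By this we mean the infimum of those $D'$ such that, for each $D>D'$, the rings have a unique ground state and a gap bounded below uniformly in $L$.

**Corollary.** *Throughout the strip,*

$$0\le D_+(\theta)\le2\sqrt2\,\sin(\theta+3\pi/4),\tag{2}$$

*and there is no dimerization above the upper bound.*

**Theorem 3.** *Let $\theta$ be arbitrary and $D<0$. Set*

$$\kappa=|u|+\sqrt2|v|,\qquad \rho=|D|-\max(\sin\theta,-2\sin\theta).$$

*If $\rho>2\kappa$, then $\Delta_{\rm odd}\ge\rho-2\kappa$. If $\rho\ge4\kappa$, then $\mathcal O\ge1/2$.*

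### A. The large-$D$ phase

Write vectors of $\mathbb C^3$ as $X=(X',X_z)$ with $X'\in\mathbb C^2$. We use the bilinear product $X\cdot Y=\sum_\alpha X_\alpha Y_\alpha$ and the indefinite Hermitian form

$$\langle X,Y\rangle=\bar X_zY_z-\bar X'\cdot Y' .$$

Let $\mathcal K=\{X:\langle X,X\rangle>0\}$. Up to scaling, this cone consists of the vectors $(a,1)$ with $a$ in the open unit ball of $\mathbb C^2$.

A state $\psi$ defines the multilinear form

$$f(X_1,\dots,X_L)=(X_1\otimes\dots\otimes X_L)^{\mathsf T}\psi .$$

We call $\psi$ *stable* if $f$ has no zero on $\mathcal K^L$. Such cones appear in Hörmander's extension of Grace's theorem [15]. By Hurwitz's theorem, a nonzero limit of stable states is stable.

**Lemma 1 (Lee–Yang property).** *If $u,v\ge0$ and $\operatorname{Re}D\ge2v$, then $e^{tG}$ preserves stability for all $t\ge0$, where*

$$G=uT_{12}+vQ_{12}-\tfrac D2(2-n_1-n_2).$$

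*Proof.* Fixing the other variables reduces the claim to a bilinear form $f(X,Y)$. By Hurwitz's theorem and the invertibility of $e^{tG}$, we may make two simplifications. We replace $G$ by $G+\varepsilon n_1n_2$ with $\varepsilon>0$. After shrinking the variables slightly, we assume that the initial form has no zero on the product of the closed balls.

Suppose the evolved form $f_t$ first acquires such a zero at time $t_0>0$, at $Z=(a,1)$ and $W=(b,1)$. The form $f=f_{t_0}$ is stable. If $|a|<1$, Hurwitz's theorem gives $f(\cdot,W)\equiv0$, so we may move $a$ to the unit sphere. The same applies to $b$. Hence we take $|a|=|b|=1$.

*Step 1: the form near its zero.* Put $\eta(X)=\langle Z,X\rangle$ and $\eta'(Y)=\langle W,Y\rangle$. The functional $f(\cdot,W)$ vanishes at $Z$, and it is either identically zero or zero-free on $\mathcal K$. It is therefore a multiple of $\eta$. Thus

$$f(X,W)=\alpha\,\eta(X),\qquad f(Z,Y)=\alpha'\eta'(Y).$$

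Take $X,Y\in\mathcal K$, scaled so that $\eta(X)=\eta'(Y)=1$. For $\operatorname{Re}\sigma,\operatorname{Re}\sigma'\ge0$, the vectors $X+\sigma Z$ and $Y+\sigma'W$ remain in $\mathcal K$. Therefore

$$f(X,Y)+\sigma\alpha'+\sigma'\alpha\ne0 .$$

If $(\alpha,\alpha')\ne(0,0)$, this forces the nonzero ones among $\alpha,\alpha'$ to have the same phase. After multiplying $f_t$ by a constant, we have $\alpha,\alpha'\ge0$ and $\operatorname{Re}f(X,Y)>0$.

If $\alpha=\alpha'=0$, adding multiples of $Z$ and $W$ does not change $f$. Any $X$ with $\eta(X)=1$ enters $\mathcal K$ on adding a large multiple of $Z$, and likewise for $Y$. So $f$ has no zero on the product of the affine planes $\eta=1$ and $\eta'=1$, and is constant there. We normalize it to $f=\eta\,\eta'$.

In both cases $\operatorname{Re}f(e_z,e_z)>0$, and by continuity

$$\operatorname{Re}\left[f(X,Y)\,\overline{\eta(X)\eta'(Y)}\right]\ge0\qquad(X,Y\in\overline{\mathcal K}).\tag{3}$$

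*Step 2: a transverse bound.* We claim that

$$|f(X,Y)|\le\tfrac12(\alpha+\alpha')\tag{4}$$

whenever $\eta(X)=\eta'(Y)=0$ and $\langle X,X\rangle=\langle Y,Y\rangle=-1$.

Subtracting multiples of $Z$ and $W$ changes neither these conditions nor $f(X,Y)$, so we may assume $X_z=Y_z=0$. For real $\delta$, the vectors

$$Z_\delta=Z+\delta X+\tfrac{\delta^2}4(-a,1),\qquad W_\delta=W+\delta Y+\tfrac{\delta^2}4(-b,1)$$

are null, and $\eta(Z_\delta)=\eta'(W_\delta)=\delta^2/2$. Moreover,

$$f(Z_\delta,W_\delta)=\delta^2\left[f(X,Y)+\tfrac12(\alpha+\alpha')\right]+O(\delta^3).$$

By Eq. (3) the bracket has nonnegative real part. The phase of $X$ is arbitrary, so Eq. (4) follows.

*Step 3: the time derivative at the zero.* We evaluate each term of the generator at $(Z,W)$.

The exchange gives $(Tf)(Z,W)=f(W,Z)$. Since $\eta(W)\eta'(Z)=|\langle Z,W\rangle|^2$, Eq. (3) shows that its real part is nonnegative. If $\langle Z,W\rangle=0$, then $W=Z$ and the term vanishes.

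The field gives $-\frac D2\left[f((a,0),W)+f(Z,(b,0))\right]=\frac D2(\alpha+\alpha')$.

The remaining term is $(Qf)(Z,W)=p\operatorname{tr}f$, where $p=Z\cdot W$ satisfies $|p|\le2$ and $\operatorname{tr}f=\sum_\beta f(e_\beta,e_\beta)$. We may assume $p\neq0$. Define $X^*=(-\bar X',\bar X_z)$, so that $Y\cdot X^*=\langle X,Y\rangle$.

The null vectors $Z$ and $W^*$ satisfy $\langle Z,W^*\rangle=\bar p$, so they span a plane of signature $(1,1)$. Choose $X$ orthogonal to this plane with $\langle X,X\rangle=-1$. The matrix of bilinear products between the bases $(Z,W^*,X)$ and $(W,Z^*,X^*)$ is $\operatorname{diag}(p,\bar p,-1)$. Since $f(Z,W)=0$,

$$p\operatorname{tr}f=\frac p{\bar p}\,f(W^*,Z^*)-p\,f(X,X^*).$$

Here $\eta(W^*)=\eta'(Z^*)=\bar p$, so the first term has nonnegative real part by Eq. (3). Also $\eta(X)=\eta'(X^*)=0$, so the second has modulus at most $\alpha+\alpha'$ by Eq. (4).

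Altogether, $\dot f=\partial_tf_t(Z,W)|_{t_0}$ satisfies

$$\operatorname{Re}\dot f\ge\left(\tfrac12\operatorname{Re}D-v\right)(\alpha+\alpha')+\varepsilon\operatorname{Re}f(e_z,e_z)>0.\tag{5}$$

*Step 4: the contradiction.* Put $q_t(y)=f_t\big(((1-y)a,1),((1-y)b,1)\big)$. For $t<t_0$ it has no zero with $|1-y|\le1$. For small $\delta>0$,

$$q_{t_0-\delta}(y)=(\alpha+\alpha')y+f((a,0),(b,0))\,y^2-\delta\dot f+O(\delta|y|+\delta^2).$$

If $\alpha+\alpha'>0$, there is a root $y\sim\delta\dot f/(\alpha+\alpha')$. Otherwise $f=\eta\eta'$, the coefficient of $y^2$ is 1, and there is a root $y\sim(\delta\dot f)^{1/2}$. In either case Eq. (5) gives $|1-y|<1$ for small $\delta$, a contradiction. ∎

We now pass from zero-freeness to a gap. This idea goes back to Penrose and Lebowitz [16], and qubit versions are given in Refs. [11,12].

*Proof of Theorem 1.* Fix $t>0$ and let $\Gamma=e^{-tH}$, with $D$ complex and $\operatorname{Re}D\ge2v$. The operator $-H$ is a sum of generators of the type in Lemma 1. By the Trotter formula and Hurwitz's theorem, $\Gamma$ preserves stability.

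Let $\Omega=|z\cdots z\rangle$, and let $\Phi,\Phi'$ be product vectors $\bigotimes_j(a_j,1)$ with $|a_j|<1$. These vectors are stable, so $\Phi'^{\mathsf T}\Gamma\Phi\neq0$. This matrix element is affine in each $a_j$ and has no zero in the ball. Moving one $a_j$ away from $0$ thus multiplies its modulus by at most 2. Consequently

$$R(D)=\frac{(\Phi'^{\mathsf T}\Gamma\Phi)(\Omega^{\mathsf T}\Gamma\Omega)-(\Phi'^{\mathsf T}\Gamma\Omega)(\Omega^{\mathsf T}\Gamma\Phi)}{(\Omega^{\mathsf T}\Gamma\Omega)^2}$$

is holomorphic on the half-plane, and $|R|\le2\cdot4^L$.

Now let $D$ be real, and let $B$ be the norm of $H$ at $D=0$. Then $E_0\ge-B$ and $E_1\ge D-B$, while Jensen's inequality gives $\Omega^{\mathsf T}\Gamma\Omega\ge e^{-tB}$. The numerator of $R$ is a matrix element of the exterior square of $\Gamma$, whose norm is $e^{-t(E_0+E_1)}$. Hence $|R(D)|\le2^Le^{4tB-tD}$.

The function $R(D)e^{t(D-2v)}$ is thus of exponential type. It is bounded on the real half-axis, and bounded by $2\cdot4^L$ on the line $\operatorname{Re}D=2v$. We apply the Phragmén–Lindelöf principle in the two quadrants and then in the half-plane, and obtain

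$$|R(D)|\le2\cdot4^L\,e^{-t(\operatorname{Re}D-2v)} .$$

The vectors $\Phi$ span the Hilbert space. For real $D>2v$ it follows that

$$\left\|\Gamma-\frac{\Gamma\Omega\,\Omega^{\mathsf T}\Gamma}{\Omega^{\mathsf T}\Gamma\Omega}\right\|\le C_L\,e^{-t(D-2v)}e^{-tE_0},$$

with $C_L$ independent of $t$. The subtracted operator has rank one, so the left side is at least $e^{-tE_1}$. Letting $t\to\infty$ proves the theorem. ∎

The argument does not use the geometry of the chain. On any graph of maximal degree $d$, sharing the field among the bonds gives a gap of at least $D-dv$. For $n$ states per site, Step 3 contains $n-2$ transverse directions, and the bound becomes $D-(n-2)dv$.

### B. The boundary of the dimer phase

For $D>2v$, the ground state of the ring is translation invariant. The uniform gap implies exponential clustering [17], which excludes period-two order.

The dimer order parameter of Ref. [2] is the difference of two adjacent bond energies in an open chain. Theorem 1 keeps the gap open while one bond of the ring is switched off. Along such a path, the change in a local expectation value tends to zero with the distance from that bond, uniformly in $L$ [18]. The order parameter in the middle of the open chain therefore vanishes as $L\to\infty$.

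This proves the upper bound in the Corollary and the absence of dimerization. The lower bound follows from Theorem 2 and the next lemma, which adapts an argument of Aizenman, Goldstein and Lebowitz [19].

**Lemma 2.** *If the rings have unique ground states and a uniform gap $\Delta>0$, then $\mathcal O=0$.*

*Proof.* Let $M_k=\sum_{j=1}^kS_j^z$. Its mean vanishes by spin-flip symmetry, and

$$\Delta\langle M_k^2\rangle\le\tfrac12\langle[M_k,[H,M_k]]\rangle .$$

Only two bonds contribute on the right, so $\omega(M_k^2)$ is bounded in $k$.

The commuting variables $S_j^z$ form a stationary process. Let $U$ be its shift, acting on $L^2$, and let $F$ be a weak limit point of $-N^{-1}\sum_{k\le N}M_k$. Then $UF-F=S_1^z$, so $M_k=U^kF-F$. With $\Psi=e^{i\pi F}$,

$$\Pi_{[1,k]}=(-1)^ke^{i\pi M_k}=(-1)^k\,\bar\Psi\,U^k\Psi .$$

By the mean ergodic theorem, $\mathcal O$ is the squared norm of the projection of $\Psi$ onto the eigenspace $U=-1$. Exponential clustering makes this eigenspace trivial. ∎

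*Proof of Theorem 2.* We use the random loop representation [20] at inverse temperature $\beta$. Each bond carries Poisson links in periodic time: crosses ($T$) at rate $u$ and double bars ($Q$) at rate $v$. The links define loops, and each loop has a constant color $x$, $y$ or $z$.

A loop $\gamma$ of vertical length $\ell_\gamma$ has weight $\epsilon_\gamma=e^{-|D|\ell_\gamma}$ if its color is $z$, and weight 1 otherwise. The links thus have density proportional to $\prod_\gamma(2+\epsilon_\gamma)$ with respect to the Poisson law. Call a loop *odd* if it meets $I\times\{0\}$ an odd number of times. Then

$$\langle\Pi_I\rangle_\beta=\mathbb E\prod_{\gamma\ \rm odd}\frac{2-\epsilon_\gamma}{2+\epsilon_\gamma}.\tag{6}$$

If $I$ is the whole ring, odd loops wind in time and have $\ell_\gamma\ge\beta$. The odd sector therefore has thermal probability at most $Le^{-\beta|D|}$. Letting $\beta\to\infty$ gives $\Delta_{\rm odd}\ge|D|$.

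For a general interval, we use $(2-\epsilon)/(2+\epsilon)\ge3^{-\epsilon}$ on $[0,1]$ and Jensen's inequality:

$$\langle\Pi_I\rangle_\beta\ge3^{-\mathbb E\sum_{\rm odd}\epsilon_\gamma}.$$

Loops that wind in time contribute at most $Le^{-\beta|D|}$ to the sum. Every other odd loop joins some $(i,0)$ with $i\in I$ to some $(j,0)$ with $j\notin I$. There are at most $2r$ such pairs at distance $r$.

Fix such a pair, and suppose that a loop of length at most $\xi r$ joins them. Starting from $(i,0)$, it must cross $r$ successive bonds to the left or to the right. The times of the first crossings lie in a set of volume at most $(2\xi r)^r/r!\le(2e\xi)^r$.

Adding one link multiplies the weight by at most 3. Indeed, the link merges two loops, rewires one, or splits one, and in the last case

$$(2+\epsilon_1)(2+\epsilon_2)\le3(2+\epsilon_1\epsilon_2).$$

The $r$-point density of links is therefore at most $[3(u+v)]^r\le3^r$. With $\xi=1/(12e)$, such a short loop has probability at most $2^{1-r}$. Longer loops have $\epsilon_\gamma\le e^{-|D|\xi r}$. Thus

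$$\limsup_{\beta\to\infty}\mathbb E\sum_{\rm odd}\epsilon_\gamma\le\sum_{r\ge1}2r\left(2^{1-r}+e^{-|D|\xi r}\right)\le8+\frac{288e^2}{D^2}.$$

This bound is uniform in $I$ and $L$, and $288e^2<2200$. ∎

### C. Large negative $D$

For general $\theta$ the loop weights are not positive, and the low-energy sector may be gapless. We adapt the method that Grover recently developed for the Mott gap of the Hubbard model [21], which has an antecedent in Ref. [22]. A few worldlines are prescribed, and everything else is resummed and bounded in operator norm. We add an inclusion–exclusion step to handle the string $\Pi_I$.

*Proof of Theorem 3.* Call a site in the state $|z\rangle$ a *defect*. Let $P_Y$ project onto the states with defects on all sites of a set $Y$, the other sites being unrestricted. We first show that

$$P_YHP_Y\ge(E_0+\rho|Y|)P_Y.\tag{7}$$

Take a state in the range of $P_Y$, and replace each spin of $Y$ by the equal mixture of $|x\rangle$ and $|y\rangle$. The field energy drops by $|D||Y|$. The energy of a bond from $Y$ to a site $k\notin Y$ changes from $\sin\theta\,\langle n_k\rangle$ to $\frac12\sin\theta\,(1-\langle n_k\rangle)$. That of a bond inside $Y$ changes from $\sin\theta$ to $\frac12\sin\theta$.

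Each of the at most $2|Y|$ affected bonds thus gains at most $\max(\frac12\sin\theta,-\sin\theta)$. The new state has energy at least $E_0$, which proves Eq. (7).

The terms of $H$ that change the set of defects are hops, of norm $|u|$, and creations or annihilations of adjacent pairs, of norm $\sqrt2|v|$. For a normalized eigenvector $\phi$, expand $\langle\phi|e^{-\tau H}\Pi_Ie^{-\tau H}|\phi\rangle$ in these terms. The series converges absolutely for finite $L$ and $\tau$.

In each history the defect worldlines form disjoint contours, which are closed or end at times $\pm\tau$. Let $\chi_\gamma=1$ if $\gamma$ meets $I\times\{0\}$ an odd number of times, and $\chi_\gamma=0$ otherwise. Then

$$\Pi_I=\prod_\gamma(1-2\chi_\gamma)=\sum_{\mathcal S}(-2)^{|\mathcal S|}\prod_{\gamma\in\mathcal S}\chi_\gamma ,$$

where $\mathcal S$ runs over the subfamilies of contours.

Fix $\mathcal S$ and sum over all histories containing it. Between consecutive events of $\mathcal S$, the sum reproduces the evolution generated by $P_YHP_Y$, where $Y$ is the set of sites occupied by $\mathcal S$. By Eq. (7), the result is bounded by $e^{-2\tau E_0}\prod_{\gamma\in\mathcal S}w(\gamma)$, with

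$$w(\gamma)=|u|^{\#\rm hops}\,(\sqrt2|v|)^{\#\rm pair\ events}\,e^{-\rho\ell_\gamma}.$$

Let $\mathcal W$ be the total weight of contours with $\chi_\gamma=1$, integrated over event times. If $\phi$ has energy $E$, then

$$e^{-2\tau(E-E_0)}\left|\langle\phi|\Pi_I|\phi\rangle-1\right|\le e^{2\mathcal W}-1.\tag{8}$$

To bound $\mathcal W$, follow a contour from a given point in a given time direction. Each step is a hop or a pair event, and the duration before it integrates to at most $1/\rho$. A prescribed sequence of $k$ left or right steps thus has total weight at most $x^k$, where $x=\kappa/\rho$.

Similarly, for $0<\mu<\rho-2\kappa$, the open contours of length at least $\ell$ have total weight at most

$$2L\,e^{-\mu\ell}\sum_{k\ge0}\left(\frac{2\kappa}{\rho-\mu}\right)^k .$$

First let $I$ be the whole ring and let $\phi$ be odd. Only contours joining $-\tau$ to $\tau$ contribute, so $\mathcal W=O(e^{-2\mu\tau})$. Equation (8) then gives $E-E_0\ge\mu$, which proves the gap bound.

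Next let $\phi$ be a ground state and $x\le1/4$. Open contours drop out as $\tau\to\infty$. Closed contours that wind around the ring have at least $L$ steps and contribute at most $L\,2^{1-L}$.

Any other contributing contour meets time zero both inside and outside $I$. Its spatial projection is one of $\binom{2m}{m}$ closed walks of $2m$ steps. Each such walk leaves $I$ from at most $m$ starting sites in $I$. These contours have total weight at most

$$\sum_{m\ge1}m\binom{2m}{m}x^{2m}=\frac{2x^2}{(1-4x^2)^{3/2}}\le\frac1{3\sqrt3}.$$

Since $e^{2/(3\sqrt3)}-1<1/2$, Eq. (8) gives $\omega(\Pi_I)\ge1/2$ for every interval. ∎

For every $\theta$, the condition $\rho\ge4\kappa$ holds when $D\le-13$.

### D. The critical phases

For $\pi/4<\theta<\pi/2$, Theorem 3 gives $\mathcal O\ge1/2$ whenever $D\le-(1+4\sqrt2)$.

At $D=0$ the state $\omega$ is SU(2) invariant. Let $p_J$ be the probability that the sites $1,\dots,k$ have total spin $J$. Given $J$, the magnetization $M_k$ is uniform on $\{-J,\dots,J\}$. Hence

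$$|\omega(\Pi_{[1,k]})|=\Big|\sum_J\frac{(-1)^Jp_J}{2J+1}\Big|\le\sum_J\frac{p_J}{2J+1}=\operatorname{Prob}(M_k=0).\tag{9}$$

In a Luttinger liquid, $M_k$ is asymptotically Gaussian with a variance that grows as $\log k$ [23]. The right side of Eq. (9) then tends to zero, and $\mathcal O=0$.

Thus, if the chain is critical at $D=0$ in the sense that $\operatorname{Prob}(M_k=0)\to0$, parity order is lost at some

$$D_c(\theta)\in\left[-(1+4\sqrt2),\,0\right].$$

The strongly anisotropic regime has a long-range order that the isotropic regime lacks, so no crossover can connect them. This agrees with the picture in which the anisotropy empties the band of $S^z=0$ excitations [24].

Criticality at $D=0$ is the only input here that we do not prove. It is the premise of the question raised in Ref. [2] and is supported by Ref. [7]. Theorems 1–3 and the Corollary do not depend on it.

## IV. Summary

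We have proved a Lee–Yang theorem for the spin-1 chain in a quadratic Zeeman field. It gives a unique ground state and a gap of at least $D-2(\cos\theta-\sin\theta)$ throughout the strip, wherever this quantity is positive. Together with parity order for all $D<0$, it confines the edge of the large-$D$ phase to the wedge (2). In particular, the extent of the dimer phase at positive $D$ shrinks at least linearly at the SU(3) point. Parity order also distinguishes the two regimes of the Critical A phase.

The bounds do not locate the boundaries exactly. At $\theta=-\pi/2$ we obtain $D_+\le2$, whereas simulations give about $0.025$ [8]. Near the SU(3) point the true boundary is expected to be exponentially small. We have not determined the lower boundary of the dimer phase, and we have not derived the central charges of the critical regimes.
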